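\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Gabai Disks and Taut Foliations:\\ a Direct Proof of a Theorem of Dasbach and Li}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dasbach and Li showed that two suitable Gabai disks for a minimal Seifert surface of a knot, other than the trefoil, give essential laminations in all Dehn surgeries with slope in $(-2,2)$. We give a short proof that does not use the theory of laminar branched surfaces. A taut foliation is built directly, by solving one equation in homeomorphisms of the interval.
\end{abstract}

\section{Introduction}

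Which Dehn surgeries on a knot in $S^3$ contain an essential lamination? A manifold that contains one has infinite fundamental group, so this question was long a line of attack on the Property P conjecture of Bing and Martin \cite{BM}. That conjecture is now a theorem of Kronheimer and Mrowka \cite{KM}, but the question has outlived it. For every non-trivial knot, Li and Roberts \cite{LR} found taut foliations for all slopes close to $0$, and they conjectured that all slopes in $(-1,1)$ occur.

Extending work of Menasco and Zhang \cite{MZ}, Dasbach and Li \cite{DL} obtained the interval $(-2,2)$ for knots with two Gabai disks. They form a branched surface from the Seifert surface and the disks, exclude sink disks by inspecting the possible local pictures, and apply Li's theory of laminar branched surfaces \cite{Li02,Li03}. The resulting laminations are then extended to foliations by Gabai's methods. Laminar branched surfaces have remained the standard route to results of this kind, see \cite{LR,DR1,Kr,Sa,Ni}.

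The purpose of this note is to prove the theorem of Dasbach and Li without that theory. We foliate the complement of the branched surface and the boundary torus first. The rest is then filled in by hand, up to a single polygon. The holonomy around this polygon is a kind of commutator, and a contraction argument makes it trivial (Lemma \ref{equation}). No lamination has to be constructed and extended. There is no need to check for monogons, trivial bubbles, Reeb branched surfaces or carried tori. The local pictures reduce to the order of four points on the knot.

Several ingredients are not new. The branched surface, the three co-orientations in Lemma \ref{overlap} and the separate treatment of composite knots come from \cite{DL}. The boundary train tracks go back to Roberts \cite{Ro95,Ro01}, who gave direct constructions for alternating knots and surface bundles. The signs at the ends of a disk are those of the transition arcs in \cite{DR2}. Filling in a sector through an outgoing edge is the starting point of \cite{Li02}. Self-similar solutions of holonomy equations appear in \cite{Ga92,Li02}, and solving a commutator equation by a conjugacy is classical, see \cite{EHN}. What we add is Lemma \ref{equation} and the reduction of the theorem to it.

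\section{The tools}

Throughout, $K$ is a non-trivial knot in $S^3$, $M$ is its exterior, and $M(r)$ is the result of surgery with rational slope $r$. We fix a Seifert surface $S$ of minimal genus. Cutting $M$ along $S$ gives a taut sutured manifold. Foliations are topological, and a foliation is \emph{taut} if each leaf meets a closed transversal.

The first tool is Gabai's existence theorem. It is applied only to the complement of the branched surface, and it says nothing about slopes. For a fibred knot that complement is a product, and the theorem is not needed.

\begin{theorem}[{\cite[Lemma 3.12, Theorems 4.2 and 5.1]{Ga83}}]\label{gabai}
Let $(X,\gamma)$ be a taut sutured manifold, where $\gamma$ consists of annuli and meets every component of $X$.
\begin{enumerate}
\item[(a)] Decomposing $(X,\gamma)$ along a product disk gives a taut sutured manifold.
\item[(b)] $X$ has a co-oriented foliation that contains the co-oriented surface $R(\gamma)$ as a union of leaves, is transverse to $\gamma$, and has no Reeb annulus in $\gamma$. Every other leaf meets a closed transversal or a transverse arc with endpoints in $R(\gamma)$.
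\end{enumerate}
\end{theorem}

The second tool is the pair of basic examples of essential laminations \cite{GO}. In a closed orientable $3$-manifold, a co-oriented taut foliation without sphere leaves is an essential lamination, by Novikov's theorem \cite{No,So}. So is an incompressible torus, if the manifold is irreducible. Recall also that if one leaf of a co-oriented foliation is a sphere, then all leaves are, by Reeb stability.

To recognize the trefoil we use that a fibred knot of genus one is a trefoil or the figure-eight knot \cite[Chapter 5]{BZ}. The monodromy of the figure-eight knot acts on homology with trace $3$.

\section{Gabai disks}

\begin{definition}[\cite{KL,DL}]
A \emph{Gabai disk} for $S$ is an embedded disk $D\subset S^3$ with $D\cap S=\partial D$, whose boundary crosses $K$ at exactly two points and is divided by them into two essential arcs of $S$.
\end{definition}

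At a crossing point $D$ passes from one side of $S$ to the other. Thus $D$ is a product disk in the sutured manifold complementary to $S$.

\begin{theorem}[Dasbach and Li]\label{main}
Suppose that $K$ is not a trefoil, and that $S$ has two Gabai disks whose intersection is empty or a single point of $K$. Then $M(r)$ contains an essential lamination for every rational $r\in(-2,2)$. If $K$ is prime, the lamination can be taken to be a co-oriented taut foliation.
\end{theorem}

The proof occupies Section \ref{construction}.

\section{Applications}

We recall the consequence for which the theorem was designed. Families of examples are discussed in \cite[Section 4]{DL}.

\begin{corollary}
Under the hypotheses of Theorem \ref{main}, no non-trivial surgery on $K$ is a homology sphere with finite fundamental group. In particular $K$ has Property P.
\end{corollary}

\begin{proof}
A homology sphere arises only from a slope $1/n$, and this lies in $(-2,2)$. A closed manifold with an essential lamination is covered by $\mathbb R^3$ \cite{GO}.
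\end{proof}

\section{Taut foliations and Gabai disks}\label{construction}

We remove a thin neighborhood of $K$ and keep the names $S$ and $D$ for what remains in $M$. Orient $S$, put $\lambda=\partial S$, and let $\mu$ be the meridian that leaves $S$ on its positive side. The words ``before'' and ``after'' refer to the orientation of $\partial S$.

A Gabai disk $D$ is now a quadrilateral. Two of its sides are disjoint arcs $\alpha,\beta\subset S$, along which $D$ meets the positive and the negative side of $S$, respectively. Each of the other two sides is an arc $\delta\subset\partial M$ that runs once around $K$ and joins an endpoint of $\alpha$ to a nearby endpoint of $\beta$. The short interval of $\partial S$ between these endpoints is a \emph{gap} of $D$. Together with $\delta$ it forms a meridian.

\begin{definition}
The disk $D$ is \emph{positive} if $\alpha$ comes before $\beta$ at both gaps, \emph{negative} if $\alpha$ comes after $\beta$ at both gaps, and \emph{mixed} otherwise.
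\end{definition}

Passing to the mirror image exchanges positive and negative disks and replaces $r$ by $-r$.

\medskip\noindent\textbf{The branched surface.}
Let $D_1,\dots,D_n$, $n\ge1$, be Gabai disks that are disjoint in $M$. In $S^3$ they may share points of $K$. Co-orient them, and smooth $S\cup D_1\cup\dots\cup D_n$ to a co-oriented branched surface $B$. Its branch locus consists of the $2n$ disjoint arcs $\alpha_i,\beta_i$, which cut $S$ into \emph{regions}. Each arc has a \emph{thin} side, where $S$ and $D_i$ are two separate sheets, and a \emph{thick} side, where they have merged.

Put $I=[0,1]$. The fibred neighborhood $N(B)$ is a union of boxes $D_i\times I$ and $P\times I$, where $P$ runs over the regions. Over each arc lie a \emph{thin face} and a \emph{thick face}, belonging to the boxes on its two sides. The thick face is divided into three horizontal strips. One outer strip is glued to the thin face, the other is glued to a face of $D_i\times I$, and the middle strip is left free.

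The closure $X$ of $M\setminus N(B)$ is the sutured manifold obtained by decomposing $M$ along $S$ and then along the $D_i$ \cite[Construction 4.16]{Ga87}. Its sutures are made of the middle strips and the rectangles that form $X\cap\partial M$. It is taut by Theorem \ref{gabai}(a).

The boundary $\partial B$ is an oriented train track. Of the two arcs $\delta$ of $D_i$, one is directed from $\alpha_i$ to $\beta_i$ and the other from $\beta_i$ to $\alpha_i$. Call a gap \emph{thin} if its arc $\delta$ is directed from the first point of the gap to the last, and \emph{thick} otherwise. Both $\alpha_i$ and $\beta_i$ turn their thin sides toward a thin gap of $D_i$, and their thick sides toward a thick one. A positive disk has one gap of each kind, and a mixed disk has two of the same kind. Reversing the co-orientation of a disk changes the kind of both its gaps.

Give the arc $\delta$ from $\alpha_i$ to $\beta_i$ a weight $x_i$, and the arc from $\beta_i$ to $\alpha_i$ a weight $y_i$. Give $\partial S$ the weight $1$, decreased along each thin gap and increased along each thick gap by the weight of the corresponding $\delta$. These weights satisfy the switch conditions and represent the class
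\[
\lambda+\sum_i(x_i-y_i)\,\mu .
\]
We say that $B$ \emph{carries} $r$ if this can be done with all weights positive and rational and with $\sum(x_i-y_i)=r$. The thin gap of a positive disk belongs to the weight $x_i$. Taking $x_i<1$ in the first case below, we obtain:
\begin{enumerate}
\item[(S1)] If all disks are positive and the thin gaps are disjoint, then $B$ carries every rational $r<n$.
\item[(S2)] If $n=1$ and both gaps are thick, then $B$ carries every rational $r$.
\end{enumerate}

\medskip\noindent\textbf{The holonomy equation.}
Let $G$ be the group of increasing homeomorphisms of $I$. We write composition as juxtaposition. The holonomy of a thick face will depend on that of the thin face in the following way.

\begin{definition}
A map $a\mapsto\hat a$ from $G$ to $G$ is an \emph{insertion} if there are increasing embeddings $i,j\colon I\to I$ such that $\hat a\,i=j\,a$ for all $a$, and $\hat a$ is independent of $a$ outside $i(I)$.
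\end{definition}

Note that $i(I)$ and $j(I)$ miss the same endpoints of $I$, and that $\hat a^{-1}$ is independent of $a$ outside $j(I)$.

\begin{lemma}\label{equation}
Let $a\mapsto\hat a$ and $b\mapsto\check b$ be insertions, with embeddings $i,j$ and $i',j'$. Then there are $a,b\in G$ with
\[
b\,\hat a=a\,\check b .
\]
They can be chosen so that $b\,\hat a\,i'j$ has a fixed point near which it is not the identity.
\end{lemma}

\begin{proof}
We prescribe the common value $e\in G$ of the two sides. For $a\in G$ put
\[
b=e\,\hat a^{-1},\qquad \Phi(a)=e\,\check b^{-1}.
\]
A fixed point of $\Phi$ solves the equation. Put $u=j'e\,i$ and $v=e\,i'j$. Since $e\,i=b\,\hat a\,i=b\,j\,a$ and $j'b=\check b\,i'$, we have
\begin{equation}\label{conj}
\Phi(a)\,u=\Phi(a)\,j'b\,j\,a=\Phi(a)\,\check b\,i'j\,a=v\,a .
\end{equation}
The map $b$ is independent of $a$ outside $j(I)$, and it sends $j(I)$ onto $e\,i(I)$. Hence $b^{-1}$ is independent of $a$ outside $e\,i(I)$. Therefore $\check b^{-1}$, and with it $\Phi(a)$, is independent of $a$ outside $u(I)$.

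It remains to choose $e$. Put $k=i\,j'$ and $k'=i'j$, so that $u\,j'=j'(ek)$ and $v=ek'$.

Suppose first that all four embeddings are onto. Define $e$ by
\[
e\bigl(\max(k(t),k'(t))\bigr)=t^2 .
\]
Then $ek$ and $ek'$, hence also $u$ and $v$, are elements of $G$ that move every interior point down. Any two such elements are conjugate, as one sees by matching fundamental domains. So $a\,u=v\,a$ for some $a\in G$, and \eqref{conj} gives $\Phi(a)=a$.

Otherwise $k(I)$ and $k'(I)$ miss a common endpoint, so they lie in a closed interval $J\subsetneq I$. Put $\phi=k+k'$, and choose $e$ so that $\phi\,e$ is affine on $J$ with slope at most $\frac12$. Then $ek$ and $ek'$ are $\frac12$-Lipschitz for the metric $|\phi(s)-\phi(t)|$. Hence the nested intervals $u^m(I)$ shrink to a point, and so do the intervals $v^m(I)$. By \eqref{conj} and induction, $\Phi^m(a)$ maps $u^m(I)$ onto $v^m(I)$ and is independent of $a$ elsewhere. It follows that the maps $\Phi^m(\mathrm{id})$ and their inverses converge uniformly. The limit $a$ lies in $G$, satisfies $a\,u=v\,a$, and agrees with $\Phi(a)$ outside $u(I)$. By \eqref{conj}, $\Phi(a)=a$.

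In both cases $v=b\,\hat a\,i'j$ has an isolated fixed point.
\end{proof}

\noindent\textbf{The foliation.}
The equation will be solved over one distinguished region.

\begin{definition}
A region $P_0$ is a \emph{root} if
\begin{enumerate}
\item[(R1)] every other region is on the thin side of an arc that has $P_0$ on its thick side, and
\item[(R2)] regluing $P_0$ along the arcs that have $P_0$ on both sides gives a surface of positive genus.
\end{enumerate}
\end{definition}

If there is only one region, it is a root. Condition (R2) also holds if $P_0$ has positive genus, or if the two sides of some arc lie on different boundary circles of $P_0$.

\begin{proposition}\label{foliation}
If $B$ has a root and carries $r$, then $M(r)$ has a co-oriented taut foliation without sphere leaves.
\end{proposition}

\begin{proof}
Boxes and rectangles will be foliated transversely to their $I$-fibres, with top and bottom as leaves. Since $G$ is convex, a rectangle can be foliated with any given holonomy between its vertical sides. For the same reason, if $P$ is a disk, a foliation of $\partial P\times I$ with trivial holonomy extends to a product foliation of $P\times I$.

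\emph{Step 1: the complement and the boundary.}
Foliate $X$ by Theorem \ref{gabai}(b). As there are no Reeb annuli, we may take the foliation transverse to the $I$-fibres of the sutures.

Scale the weights for $r$ to integers $\ge2$. They define disjoint closed curves in $N(B)\cap\partial M$, transverse to the fibres, which we may take to contain the horizontal boundary of $N(B)\cap\partial M$. These curves cut $\partial M$ into cyclic chains of rectangles, that is, into annuli. So they are essential and parallel, and their slope is $r$. The rectangles in $X$ are already foliated, but every chain also contains a rectangle in $N(B)$. Foliate the latter rectangles so that all leaves close up. Now $\partial M$ is foliated by circles of slope $r$.

\emph{Step 2: all boxes but one.}
Foliate each $D_i\times I$ as a product, extending the foliation on its two faces in $\partial M$. Every thick face is now foliated except for the strip glued to the thin face.

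Cut each region into a single polygon along auxiliary arcs with endpoints on $\partial S$. We treat these like the other arcs: either side is called thin, and the thin face is glued to the whole thick face. By (R2), the polygon $P_0$ has two pairs of glued sides that alternate along its boundary, since otherwise the reglued surface would be planar. Let $\sigma$ and $\tau$ be the corresponding arcs. For each region $P\ne P_0$ choose an arc $\sigma_P$ as in (R1).

Foliate the thin faces of all the remaining arcs arbitrarily. For $P\neq P_0$, the only face of $P\times I$ not yet foliated is the thin face of $\sigma_P$. Foliate it so that the holonomy around $\partial P$ is trivial, and extend over $P\times I$.

\emph{Step 3: the root.}
The four faces of $P_0\times I$ over $\sigma$ and $\tau$ remain. They are separated by four foliated stretches of $\partial P_0\times I$. In each stretch, identify all fibres with $I$ by sliding along the leaves. Since the faces alternate, one stretch lies between the two thick faces, and the opposite stretch lies between the two thin faces. Direct all four faces from the first of these stretches toward the second. As $S$ is orientable, the two faces over $\sigma$ receive the same direction, and so do the two faces over $\tau$.

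Let $a,b\in G$ be the holonomies of the thin faces of $\sigma,\tau$, which we are free to choose. Let $\hat a,\check b$ be the resulting holonomies of the thick faces. The boundary of the box then reads
\[
\begin{array}{ccc}
I&\xrightarrow{\quad\hat a\quad}&I\\[2pt]
{\scriptstyle\check b}\,\big\downarrow\ \ &&\ \ \big\downarrow\,{\scriptstyle b}\\[2pt]
I&\xrightarrow{\quad a\quad}&I
\end{array}
\]
The map $a\mapsto\hat a$ is an insertion, where $i$ and $j$ include the vertical sides of the thin face into those of the thick face. The same holds for $b\mapsto\check b$. By Lemma \ref{equation} we can make the square commute. The holonomy around $\partial P_0$ is then trivial, and the foliation extends over $P_0\times I$.

\emph{Step 4: Dehn filling.}
Capping the boundary circles with meridian disks gives a co-oriented foliation of $M(r)$. The map $b\,\hat a\,i'j$ is the holonomy along a loop in $B$. So some leaf has non-trivial holonomy and is not a sphere. By Reeb stability no leaf is a sphere.

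Every box is foliated as a product and has a face in $\partial M$. Hence every leaf that meets $N(B)$ meets the core of the filling solid torus, which is a closed transversal. By Theorem \ref{gabai}(b), any other leaf meets a closed transversal or a transverse arc with endpoints on $N(B)$. In the second case, join both endpoints to the core by paths in leaves, and close up along the core in the positive direction. A small tilt makes this loop a closed transversal. So the foliation is taut.
\end{proof}

\noindent\textbf{Finding a root.}
Since $S$ is orientable, the side of an arc that comes first at one endpoint comes second at the other. For a positive disk, the sides of $\alpha$ and $\beta$ that face one gap therefore face away from the other gap. This gives the following rule.
\begin{enumerate}
\item[$(*)$] Suppose that a gap of a positive disk has no endpoint of an arc in its interior. Then this gap and the two segments of $\partial S$ just outside the other gap lie on one boundary circle of a region.
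\end{enumerate}

\begin{lemma}\label{disjoint}
Suppose that $S$ has $n\ge1$ positive Gabai disks that are disjoint in $M$ and have pairwise disjoint gaps. Then $M(r)$ has a co-oriented taut foliation without sphere leaves for every rational $r<n$.
\end{lemma}

\begin{proof}
Choose any co-orientations. Going once around $\partial S$ and applying $(*)$ at each gap, we see that all segments of $\partial S$ lie on the same boundary circle. So there is only one region. Apply (S1) and Proposition \ref{foliation}.
\end{proof}

\begin{lemma}\label{overlap}
Suppose that $K$ is not a trefoil, and that two positive Gabai disks $D_1,D_2$ intersect in a single point $p\in K$. Then $M(r)$ has a co-oriented taut foliation without sphere leaves for every rational $r<2$.
\end{lemma}

\begin{proof}
Number the disks so that $\alpha_1$ comes before $\alpha_2$ near $p$. The two arcs $\delta$ near $p$ are disjoint, so $\beta_1$ comes before $\beta_2$. The order near $p$ is therefore $\alpha_1\beta_1\alpha_2\beta_2$ or $\alpha_1\alpha_2\beta_1\beta_2$. The first case is covered by Lemma \ref{disjoint}.

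In the second case, let $c_1,c_2,c_3$ be the boundary circles of regions that contain the three segments between these four points. They need not be distinct. By $(*)$, applied to the two gaps away from $p$, the picture along $\partial S$ near $p$ is
\begin{equation}\label{picture}
c_3\ \ \boxed{\alpha_1}\ \ c_1\ \ \boxed{\alpha_2}\ \ c_2\ \ \boxed{\beta_1}\ \ c_3\ \ \boxed{\beta_2}\ \ c_1 .
\end{equation}
Both sides of every arc appear here, so there are no other boundary circles. Consider the following three co-orientations. An arrow points from the thin side of the indicated arc to its thick side.
\[
\begin{array}{cc|cc}
\text{gap of $D_1$ at $p$}&\text{gap of $D_2$ at $p$}&&\\ \hline
\text{thick}&\text{thin}&c_2\xrightarrow{\alpha_2}c_1&c_3\xrightarrow{\alpha_1}c_1\\
\text{thick}&\text{thick}&c_1\xrightarrow{\alpha_2}c_2&c_3\xrightarrow{\beta_1}c_2\\
\text{thin}&\text{thick}&c_1\xrightarrow{\alpha_1}c_3&c_2\xrightarrow{\beta_1}c_3
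\end{array}
\]
In each row the thin gaps are disjoint, so $B$ carries every rational $r<2$ by (S1). Any given region satisfies (R1) in one of the rows. Moreover, any two distinct circles lie on opposite sides of an arc, so every region that is not a disk satisfies (R2). Thus Proposition \ref{foliation} applies unless there are several regions and all of them are disks.

We show that in this remaining case $K$ is a trefoil. The number of regions is $\chi(S)+4$, which is odd. So there are three regions, and $S$ has genus one. The four arcs generate $H_1(S,\partial S)\cong\mathbb Z^2$, and by \eqref{picture} the disks bounded by $c_2$ and $c_1$ give
\[
\beta_1=\pm\alpha_2,\qquad \beta_2=\pm\alpha_1\pm\alpha_2 .
\]
Hence each of the pairs $\alpha_1,\alpha_2$ and $\beta_1,\beta_2$ is a basis and cuts $S$ into a disk. So $X$ is bounded by a sphere with one suture and is a product ball. Regluing along the product disks, we find that $K$ is fibred and that the monodromy, or its inverse, takes $\alpha_i$ to $\beta_i$. Its trace on homology is $\pm1$. Thus $K$ is not the figure-eight knot, and it is a trefoil.
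\end{proof}

\begin{lemma}\label{mixed}
Suppose that $K$ is prime and that $S$ has a mixed Gabai disk $D$. Then $M(r)$ has a co-oriented taut foliation without sphere leaves for every rational $r$.
\end{lemma}

\begin{proof}
Co-orient $D$ so that both gaps are thick. The gaps and the thick sides of $\alpha$ and $\beta$ form a boundary circle $c$ of a region $P_0$. Every other boundary circle runs along the thin side of $\alpha$ or $\beta$, and so lies across an arc from $c$. Hence $P_0$ satisfies (R1), and it satisfies (R2) unless it is a disk. If it is not a disk, apply (S2) and Proposition \ref{foliation}.

If $P_0$ is a disk, then $D\cup P_0$ is an annulus bounded by two meridians. It caps off to a sphere that splits $K$ as $K_1\#K_2$. After a small tilt of $P_0$, this sphere meets $S$ in one arc parallel to $\alpha$. Since $\alpha$ is essential, the arc divides $S$ into Seifert surfaces of positive genus for $K_1$ and $K_2$. Since $S$ has minimal genus, neither $K_1$ nor $K_2$ is trivial. This contradicts the primality of $K$.
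\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Suppose first that $K$ is composite. This case is classical, compare \cite{Go}. The manifold $M$ is the union of two non-trivial knot exteriors and the product of a pair of pants with a circle, the circle factor being a meridian. Filling along $r\neq\infty$ turns the product into a Seifert fibred space over an annulus. All three pieces are then irreducible and have incompressible boundary. So $M(r)$ is irreducible and contains an incompressible torus, which is an essential lamination.

Now let $K$ be prime. If one of the two disks is mixed, Lemma \ref{mixed} applies. If one is positive and the other negative, then Lemma \ref{disjoint} with $n=1$ and its mirror image cover all $r<1$ and all $r>-1$. Otherwise, after passing to the mirror image if necessary, both disks are positive. Then all $r<2$ are covered by Lemma \ref{disjoint} if the disks are disjoint, and by Lemma \ref{overlap} if they share a point of $K$. In every case $M(r)$ has a co-oriented taut foliation without sphere leaves for all rational $r\in(-2,2)$, and this foliation is an essential lamination.
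\end{proof}

\end{document}
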